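# Density-matrix functionals and boundary forces for any number of excited states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Bogoliubov functional of $\boldsymbol w$-ensemble reduced density matrix functional theory for any number $r$ of states and any real, possibly inhomogeneous, one-particle density matrix. It is a convex minimization over matrices of one-particle size, and has a closed form for the homogeneous gas with contact interaction and $r\le3$. For interactions of positive type we prove that, together with a Hartree term, it approximates the exact $N$-boson functional up to $O(N^{-1/2})$ in the mean-field regime. The bound is uniform in the number of orbitals, holds up to the boundary of the domain, and has the optimal power of $N$. We then determine the boundary force of the exact relaxed functional, for bosons and fermions, any interaction, any weights and every boundary point.

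## I. Introduction

Bose-Einstein condensation (BEC) is defined through the one-particle reduced density matrix (1RDM) [2], which makes reduced density matrix functional theory (RDMFT) a natural language for condensates [3]. Excited states become accessible in its $\boldsymbol w$-ensemble version [4–6].

The first $\boldsymbol w$-ensemble functionals were derived by Liebert and Schilling [1]. For two states of the homogeneous Bose gas in the Bogoliubov approximation, they obtained one branch for each momentum of the excitation. The universal functional is the convex envelope of the minimum of these branches, and it was left unevaluated. They also found, in this model and in the Hubbard dimer, that the gradient diverges at the boundary of the domain.

This BEC force, or exchange force for fermions, was known for ground states [3,7]. Its prefactor has since been obtained for ground-state theories with commuting variables by Wang [8] and by Wang and Schilling [9]. A non-commuting version is conjectured in Ref. [8].

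We go beyond these results in three ways. We obtain the Bogoliubov functional for all weights and without translation invariance (Theorem 1). We bound its distance from the exact functional (Theorem 2). Finally, we prove a formula for the exact boundary force that covers excited states, the full 1RDM, and vertices and edges as well as facets (Theorem 3).

Section II recalls the formalism. Section III treats the functional and Sec. IV the force. The two longer proofs are in the appendices.

## II. Recap of $\boldsymbol w$-ensemble RDMFT

We consider $N$ particles in $d<\infty$ orbitals, with Hilbert space $\mathcal H_N$ and Hamiltonians $\hat h+\hat W$. Here $\hat h$ is the second quantization of a one-particle matrix $h$. Fix weights $w_1\ge\dots\ge w_r>0$ with sum one, and put $w_j=0$ for $j>r$.

For a density operator $\Gamma$ we write $\Gamma\prec\boldsymbol w$ if, for every $k$, its $k$ largest eigenvalues sum to at most $w_1+\dots+w_k$. This property is preserved by unitaries and by mixing. For a Hamiltonian $\hat H$ with eigenvalues $E_1\le E_2\le\dots$, the relaxed Gross-Oliveira-Kohn principle [4,5] reads

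$$\sum_jw_jE_j=\min_{\Gamma\prec\boldsymbol w}\operatorname{Tr}\hat H\Gamma. \tag{1}$$

Indeed, the populations $q_j\ge0$ of the eigenstates obey $\sum_{j\le k}q_j\le\sum_{j\le k}w_j$. From these bounds alone, summation by parts gives

$$\sum_jq_j(E_j-E_r)\ge\sum_jw_j(E_j-E_r). \tag{2}$$

If $E_1<E_2$, a minimizer in (1) has $q_1=w_1$. By unitary invariance, every minimizer commutes with $\hat H$.

The constrained search defines the relaxed universal functional

$$\bar{\mathcal F}_{\boldsymbol w}(\gamma)=\min\{\operatorname{Tr}\hat W\Gamma:\ \Gamma\prec\boldsymbol w,\ \Gamma\mapsto\gamma\}. \tag{3}$$

It is convex, and its domain $\mathcal E$ is convex and unitarily invariant. The spectra of the elements of $\mathcal E$ form a polytope $\Sigma$, which also contains their diagonals in every orthonormal basis. The inequalities defining $\Sigma$ are the generalized exclusion principle [5,6].

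## III. $\boldsymbol w$-RDMFT for Bose-Einstein condensates

### A. Interaction and Bogoliubov approximation

In this section the particles are bosons and the interaction is of positive type,

$$\hat W=\sum_{i<j}\sum_\alpha L_\alpha^{(i)}L_\alpha^{(j)},\qquad \lambda\equiv N\Big\|\sum_\alpha L_\alpha^2\Big\|, \tag{4}$$

with real symmetric matrices $L_\alpha$. This includes the repulsive Hubbard interaction on any lattice. It also includes every bounded pair potential $W(\mathbf x)$ with nonnegative Fourier transform, projected onto real orbitals, and then $\lambda\le NW(\mathbf 0)$. In the mean-field regime $\lambda$ stays bounded as $N\to\infty$.

Time-reversal symmetric Hamiltonians require only real 1RDMs. We write these as

$$\gamma=(N-D)|\varphi\rangle\langle\varphi|+\gamma_+ . \tag{5}$$

Here $\varphi$ is the real condensate orbital, $\gamma_+\ge0$ acts on $\varphi^\perp$, and $D=\operatorname{Tr}\gamma_+$ is the number of non-condensed bosons. Let $Q$ project onto $\varphi^\perp$, and define

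$$\ell_\alpha=\langle\varphi|L_\alpha|\varphi\rangle,\quad M_\alpha=L_\alpha-\ell_\alpha,\quad v_\alpha=M_\alpha\varphi,\quad K=N\sum_\alpha|v_\alpha\rangle\langle v_\alpha| .$$

The Hartree term is

$$\mathcal F_{\rm H}(\gamma)=\sum_\alpha\Big[\tfrac12N(N-1)\ell_\alpha^2+N\ell_\alpha\operatorname{Tr}M_\alpha\gamma_+\Big].$$

On the Fock space over $\varphi^\perp$ we write $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$ in a real orbital basis. The Bogoliubov interaction is

$$\hat W_{\rm B}=\sum_{ij}K_{ij}\Big[\hat a_i^\dagger\hat a_j+\tfrac12(\hat a_i^\dagger\hat a_j^\dagger+\hat a_i\hat a_j)\Big]=\sum_{ij}K_{ij}\hat x_i\hat x_j-\tfrac12\operatorname{Tr}K. \tag{6}$$

Its functional $\mathcal B_{\boldsymbol w}(\gamma_+)$ is the infimum of $\operatorname{Tr}\hat W_{\rm B}\Gamma$ over all Fock-space states $\Gamma\prec\boldsymbol w$ with 1RDM $\gamma_+$. No ansatz for $\Gamma$ is made.

### B. Exclusion principle for quasiparticles

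Let $\mathcal P^0_{\boldsymbol w}$ be the convex hull of the vectors $\sum_{j\le r}w_j\mathbf n_j$, where $\mathbf n_1,\dots,\mathbf n_r\in\mathbb N_0^{d-1}$ are distinct configurations with fewer than $r$ quanta each. Put

$$\mathcal P_{\boldsymbol w}=\mathcal P^0_{\boldsymbol w}+\mathbb R_{\ge0}^{d-1}.$$

This is the Fock-space form of the polytope of Ref. [6]. For $r=2$ it is given by $\mu_j\ge0$ and $\sum_j\mu_j\ge w_2$.

**Lemma 1.** *The finite occupation vectors $\boldsymbol\mu$ of states $\Gamma\prec\boldsymbol w$ are exactly the points of $\mathcal P_{\boldsymbol w}$. Each is realized by a state invariant under phase rotations of every mode.*

*Proof.* If all $\omega_j>0$, removing a quantum strictly lowers $\sum_j\omega_j\hat n_j$. The $r$ lowest configurations therefore have fewer than $r$ quanta, and (1) gives $\boldsymbol\omega\cdot\boldsymbol\mu\ge\min_{\boldsymbol\mu'\in\mathcal P^0_{\boldsymbol w}}\boldsymbol\omega\cdot\boldsymbol\mu'$. By continuity this holds for all $\boldsymbol\omega\ge0$, so $\boldsymbol\mu\in\mathcal P_{\boldsymbol w}$.

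Conversely, mixtures of configurations realize $\mathcal P^0_{\boldsymbol w}$. A displacement of mode $j$ with uniformly random phase raises $\mu_j$ by any desired amount and preserves $\Gamma\prec\boldsymbol w$. ∎

### C. Derivation of the functional for arbitrary $r$

The idea is to apply Lemma 1 in the squeezed frame that diagonalizes the second moments. This combines the symplectic normal form of covariance matrices [10] with the spectrum-dependent uncertainty relations that Bastiaans introduced for one mode [11].

**Theorem 1.** *Let $\gamma_+$ be real. Then $\mathcal B_{\boldsymbol w}(\gamma_+)$ is finite exactly when $\operatorname{spec}\gamma_+\in\mathcal P_{\boldsymbol w}$. In that case the infimum is attained and the following hold.*

*(a) With $X,P$ ranging over real positive definite matrices on $\varphi^\perp$,*

$$\mathcal B_{\boldsymbol w}(\gamma_+)=\min\Big\{\operatorname{Tr}K\big(X-\tfrac12\big):\ X+P=2\gamma_++1,\ \ \sqrt{\operatorname{spec}(XP)}-\tfrac12\in\mathcal P_{\boldsymbol w}\Big\}. \tag{7}$$

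*The feasible set is convex and compact.*

*(b) If $K$ and $\gamma_+$ commute, with joint eigenvalues $g_j$ and $n_j$, then*

$$\mathcal B_{\boldsymbol w}=\sum_jg_jn_j-\max_{\boldsymbol\mu\in\mathcal P_{\boldsymbol w},\ \boldsymbol\mu\le\mathbf n}\ \sum_jg_j\sqrt{(n_j-\mu_j)(n_j+\mu_j+1)}. \tag{8}$$

*(c) Every $\Gamma\prec\boldsymbol w$ with 1RDM $\gamma'\le\gamma_+$ satisfies $\operatorname{Tr}\hat W_{\rm B}\Gamma\ge\mathcal B_{\boldsymbol w}(\gamma_+)$.*

*Proof.* The domain follows from Lemma 1 in an eigenbasis of $\gamma_+$.

(a) For an admissible $\Gamma$ put $X_{ij}=\langle\hat x_i\hat x_j\rangle$ and $P_{ij}=\langle\hat p_i\hat p_j\rangle$. These matrices are positive definite, their sum is $2\gamma_++1$, and the energy is $\operatorname{Tr}K(X-\frac12)$.

Write $X^{1/2}PX^{1/2}=O\nu^2O^T$ with $O$ orthogonal and $\nu>0$ diagonal, and set $Z=\nu^{1/2}O^TX^{-1/2}$. Then

$$ZXZ^T=Z^{-T}PZ^{-1}=\nu .$$

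The map $\hat x\mapsto Z\hat x$, $\hat p\mapsto Z^{-T}\hat p$ is implemented by a unitary. The transformed state has occupations $\nu_j-\frac12$, which lie in $\mathcal P_{\boldsymbol w}$ by Lemma 1. Hence $(X,P)$ is feasible.

Conversely, given a feasible pair, take the phase-invariant state of Lemma 1 with occupations $\nu_j-\frac12$ and undo the transformation. The result has second moments $X$ and $P$. Its symmetrized $\hat x\hat p$ moments vanish, so its 1RDM is real and equals $\gamma_+$.

The feasible set is thus a linear image of a convex set. It is compact because $X,P\le2\gamma_++1$, while $\operatorname{spec}(XP)\ge\frac14$ bounds both matrices away from zero.

(b) Choose a real common eigenbasis and average over sign changes of its vectors. By convexity we may take $X$ and $P$ diagonal. The equations $X_j+P_j=2n_j+1$ and $X_jP_j=(\mu_j+\frac12)^2$ are solvable exactly when $\mu_j\le n_j$. The smaller root $X_j$ gives (8).

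(c) Average $\Gamma$ with its complex conjugate. Then apply centered Gaussian random shifts of $\hat p$ with covariance $2(\gamma_+-\operatorname{Re}\gamma')$. The 1RDM becomes $\gamma_+$, and the energy (6) is unchanged. ∎

### D. The homogeneous gas

Take plane waves with momenta $\mathbf 0$ and $\pm\mathbf k$ in a box of volume $V$, where $\mathbf k$ labels finitely many pairs. Let $W_{\mathbf k}\ge0$ be the Fourier coefficients of the potential. Then $K$ has the doubly degenerate eigenvalues $g_{\mathbf k}=NW_{\mathbf k}/V$, and $\mathcal F_{\rm H}$ is constant.

As in Ref. [1], the variables are $\eta_{\mathbf k}=n_{\mathbf k}+n_{-\mathbf k}$. Averaging over translations and time reversal reduces the search at fixed $\boldsymbol\eta$ to the diagonal 1RDM with $n_{\pm\mathbf k}=\eta_{\mathbf k}/2$. By concavity, the two modes of a pair can be given the same $\mu_j=\zeta_{\mathbf k}/2$ in (8). For every $\boldsymbol w$ we obtain

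$$\mathcal B_{\boldsymbol w}(\boldsymbol\eta)=\sum_{\mathbf k}g_{\mathbf k}\eta_{\mathbf k}-\max_{\boldsymbol\zeta}\sum_{\mathbf k}g_{\mathbf k}\sqrt{(\eta_{\mathbf k}+1)^2-(\zeta_{\mathbf k}+1)^2}, \tag{9}$$

where $\boldsymbol\zeta\le\boldsymbol\eta$ and $(\boldsymbol\zeta/2,\boldsymbol\zeta/2)\in\mathcal P_{\boldsymbol w}$. The branches of Ref. [1] correspond to $r=2$ and the trial vectors $\zeta_{\mathbf k}=w_2\delta_{\mathbf k\mathbf q}$.

For $r=2,3$ the polyhedral constraint reduces to $\boldsymbol\zeta\ge0$ and $\sum\zeta_{\mathbf k}\ge1-w_1$. This is necessary because at most one configuration is empty. It is sufficient because each pair offers two singly excited configurations. For $g_{\mathbf k}>0$ and $\sum\eta_{\mathbf k}>1-w_1$, the optimality conditions of the concave problem (9) give

$$\zeta_{\mathbf k}=\max\Big\{0,\ \frac{\omega\,(\eta_{\mathbf k}+1)}{\sqrt{\omega^2+g_{\mathbf k}^2}}-1\Big\},\qquad\sum_{\mathbf k}\zeta_{\mathbf k}=1-w_1. \tag{10}$$

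All level crossings are therefore accounted for by one monotone equation for the multiplier $\omega$.

For a contact interaction, $g_{\mathbf k}=g$, this equation can be solved. Order $\eta_1\ge\eta_2\ge\dots$, and put $y_m=\sum_{k\le m}(\eta_k+1)$ and $c=\omega/\sqrt{\omega^2+g^2}$. Then (10) reads $\max_m(cy_m-m)=1-w_1$, so $c=\min_m(m+1-w_1)/y_m$. With a minimizing $m$,

$$\mathcal B_{\boldsymbol w}(\boldsymbol\eta)=g\Big[\sum_k\eta_k-\sqrt{y_m^2-(m+1-w_1)^2}-\sum_{k>m}\sqrt{\eta_k(\eta_k+2)}\Big]. \tag{11}$$

For $r=2$ this evaluates the convex envelope of Ref. [1]. The branches found there describe the region where $m=1$.

### E. Comparison with the exact functional

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $\hat W$ have the form (4), and let $\gamma$ be a real matrix (5) with $D+r\le\frac12\sqrt{rN}$. Then $\gamma\in\mathcal E$ if and only if $\operatorname{spec}\gamma_+\in\mathcal P_{\boldsymbol w}$, and in that case*

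$$\big|\bar{\mathcal F}_{\boldsymbol w}(\gamma)-\mathcal F_{\rm H}(\gamma)-\mathcal B_{\boldsymbol w}(\gamma_+)\big|\le C\lambda\,(D+r)\sqrt{r/N}. \tag{12}$$

The proof is in Appendix A. For a fixed one-particle Hamiltonian, convergence of the spectrum to Bogoliubov's is known [12,13], under a gap condition on the Hartree problem. The functional involves all one-particle Hamiltonians at once, and (12) needs no gap.

The power $N^{-1/2}$ cannot be improved. Take $d=r=3$, $\varphi=|0\rangle$ and

$$L=\sqrt{\lambda/2N}\,\big(|0\rangle\langle1|+|1\rangle\langle2|+\text{h.c.}\big),\qquad\gamma_+=\operatorname{diag}(w_2+w_3,\ w_3/2).$$

Then $\mathcal F_{\rm H}=0$ and $K=\frac\lambda2|1\rangle\langle1|$. The occupations saturate the inequality $\mu_1+2\mu_2\ge w_2+2w_3$, which holds on $\mathcal P_{\boldsymbol w}$. Hence $\boldsymbol\mu=\mathbf n$ in (8) and $\mathcal B_{\boldsymbol w}=\lambda n_1/2$.

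The ensemble of

$$|N,0,0\rangle,\qquad|N-1,1,0\rangle,\qquad\big(|N-2,2,0\rangle-|N-1,0,1\rangle\big)/\sqrt2$$

with weights $w_1,w_2,w_3$ has 1RDM $\gamma$. The diagonal elements of $\hat W$ are $\frac\lambda{2N}n_1(n_0+n_2)\le\lambda n_1/2$. The element between the last two configurations is $\frac\lambda{2N}\sqrt{2(N-1)}$. Therefore

$$\bar{\mathcal F}_{\boldsymbol w}(\gamma)\le\mathcal B_{\boldsymbol w}(\gamma_+)-\frac{w_3\lambda}{2\sqrt N}.$$

## IV. Bose-Einstein condensation force

We now return to the exact functional. The particles may be bosons or fermions, and $\hat W$ is any Hermitian operator.

The variable $\gamma=\pi(\Gamma)$ is either the full complex 1RDM or a list of expectation values of commuting operators, such as $\boldsymbol\eta$. In the second case one may restrict to a symmetry sector, $\hat h$ ranges over the real span of those operators, and the domain $\mathcal E$ is a polytope. In both cases $\pi$ is linear, and we write $\langle h,\pi(\Gamma)\rangle=\operatorname{Tr}\hat h\Gamma$. Interior and boundary are understood relative to the affine hull.

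Fix a boundary point $\gamma_0$ and a direction $\delta$ such that $\gamma_0+\delta$ is interior. Let $\mathcal M$ be the set of minimizers in (3) at $\gamma_0$. Let $\mathcal N$ be the cone of all $h$ for which $\gamma_0$ minimizes $\langle h,\cdot\rangle$ on $\mathcal E$.

**Theorem 3.** *As $\epsilon\downarrow0$,*

$$\bar{\mathcal F}_{\boldsymbol w}(\gamma_0+\epsilon\delta)=\bar{\mathcal F}_{\boldsymbol w}(\gamma_0)-G\sqrt\epsilon+o(\sqrt\epsilon), \tag{13}$$

*and both one-sided derivatives in $\epsilon$ equal $-(G+o(1))/(2\sqrt\epsilon)$. Here $G\in[0,\infty)$ is the maximum of $-\operatorname{Tr}\hat W[A,\Gamma]$ over $\Gamma\in\mathcal M$ and anti-Hermitian $A$ subject to*

$$\pi([A,\Gamma])=0,\qquad\tfrac12\operatorname{Tr}\hat h\,[A,[A,\Gamma]]\le\langle h,\delta\rangle\quad\text{for all }h\in\mathcal N. \tag{14}$$

*Moreover, $G=0$ if and only if every $\Gamma\in\mathcal M$ commutes with $\hat W+\hat u$ for some admissible one-particle term $u$.*

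*Suppose that $\mathcal N$ is generated by a single $h$, up to terms constant on $\mathcal E$. Then*

$$G^2=4\langle h,\delta\rangle\,\max_{\Gamma\in\mathcal M}\,\min_u\sum_{e_i<e_j}\frac{q_i-q_j}{e_j-e_i}\,\big|\langle i|\hat W+\hat u|j\rangle\big|^2, \tag{15}$$

*where $|i\rangle$ is a joint eigenbasis of $\hat h$ and $\Gamma$, with eigenvalues $e_i$ and $q_i$.*

The proof is in Appendix B. Square-root expansions of optimal values are familiar in parametric optimization [14], but we need no result from that theory and no non-degeneracy assumption. For commuting variables $u$ drops out of (15). The commuting case with $r=1$ is the one treated in Refs. [8,9].

As a check, consider the dimer of Ref. [1] near $n_0=2w_1$. There $\hat h=\hat n_1$ has eigenvalues $0$ and $2$, and the matrix element of $\hat W$ is $U$. Equation (15) gives $G^2\epsilon=2U^2(w_1-w_2)(2w_1-n_0)$. This agrees with the exact functional $U\big[1-\sqrt{(n_0-2w_2)(2w_1-n_0)}\big]$ found there.

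For bosons the force diverges as soon as the interaction can scatter a pair out of the condensate.

**Corollary 4.** *Consider the full 1RDM of $N\ge2r$ bosons with any pair interaction $W$. Suppose some $h\in\mathcal N$ has a non-degenerate lowest orbital $\varphi$. This holds at every boundary point without vanishing occupation numbers. If $(Q\otimes Q)W(\varphi\otimes\varphi)\ne0$, then $G>0$ for every $\delta$.*

*Proof.* At a boundary point, $\mathcal N$ contains some $h$ that is not a multiple of the identity. If its lowest level is degenerate, the ground space of $\hat h$ has dimension at least $N+1>r$. By (1), $\gamma_0$ is then supported in that level and has a vanishing occupation number. This proves the first claim.

Now let $\varphi$ be non-degenerate and $\Gamma\in\mathcal M$. Since $\Gamma$ minimizes (1) for $\hat h$, the vector $\Phi=\varphi^{\otimes N}$ is an eigenvector of $\Gamma$ with eigenvalue $w_1\ge1/r$. That eigenspace has dimension at most $r$.

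If $\Gamma$ commuted with $\hat H=\hat W+\hat u$, the eigenspace would contain $\Phi,\hat H\Phi,\dots,\hat H^r\Phi$. The vector $\hat H^j\Phi$ has at most $2j$ bosons outside $\varphi$. Its component with exactly $2j$ comes from the $j$th power of the pair-creation term. This component is nonzero, because $2j\le N$ and powers of a nonzero polynomial in bosonic creation operators do not vanish. The $r+1$ vectors are thus linearly independent, a contradiction. ∎

To illustrate (15), take the homogeneous gas with $r=2$ on the exclusion facet $\sum\eta_{\mathbf k}=w_2$, with all $\eta_{\mathbf k}>0$. The branches of Ref. [1] touch this facet only at its vertices. Here $\hat h$ is the number $\hat N_+$ of non-condensed bosons, and $\Gamma=w_1|\Phi\rangle\langle\Phi|+w_2\rho$, with $\rho$ supported on the singly excited states $|\pm\mathbf k\rangle$.

Let $\Pi_n$ project onto $\hat N_+=n$. Then $\Pi_1\hat W\Phi=0$ and

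$$\|\Pi_2\hat W\Phi\|^2=\frac{N(N-1)}{V^2}\sum_{\mathbf k}W_{\mathbf k}^2,\qquad\|\Pi_2\hat W|\mathbf k\rangle\|^2=\frac{N-1}{2V^2}J_{\mathbf k},$$

$$\|\Pi_3\hat W|\mathbf k\rangle\|^2=\frac{(N-1)(N-2)}{V^2}\Big(W_{\mathbf k}^2+\sum_{\mathbf k'}W_{\mathbf k'}^2\Big).$$

Here $J_{\mathbf k}=\sum_{\mathbf p}(W_{\mathbf p}+W_{\mathbf k-\mathbf p})^2$, summed over those $\mathbf p$ for which $\mathbf p$ and $\mathbf k-\mathbf p$ are nonzero retained momenta. By momentum conservation only the diagonal of $\rho$ enters (15), and

$$G^2=\frac{2(N-1)}{V^2}\Big(\sum_{\mathbf k}\delta_{\mathbf k}\Big)\sum_{\mathbf k}\Big\{\big[N-2w_2+(N-2)\eta_{\mathbf k}\big]W_{\mathbf k}^2+\eta_{\mathbf k}J_{\mathbf k}\Big\}. \tag{16}$$

This is exact for the full interaction and every $N\ge2$. The term $J_{\mathbf k}$ describes the splitting of one excitation into two and is absent from Bogoliubov theory.

## V. Summary and conclusions

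In the Bogoliubov regime, the weights enter the universal functional only through the generalized exclusion principle, imposed on the quasiparticle occupations. This yields the functional (7) for any number of states and for inhomogeneous condensates, with the error bound (12). The exact relaxed functional obeys the square-root law (13) at every boundary point, with a criterion for when the prefactor vanishes.

All results concern the relaxed functional in a finite orbital basis. Theorem 3 makes no statement about pure-state functionals at generalized Pauli constraints. Theorem 2 assumes real 1RDMs and interactions of positive type, and it does not reach the thermodynamic limit at fixed density. Extending it to rotating condensates is a natural next step.

## Appendix A: Proof of Theorem 2

Throughout, $C$ denotes absolute constants. Put $T=\sqrt{rN}$, $\beta=1/T$ and $\kappa=\sqrt{r/N}$, so that $\kappa=\beta r=1/(N\beta)$. The hypothesis gives $D+r\le T/2$, $\kappa\le\frac12$ and $T\le N/2$. We will use

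$$\sum_\alpha\|v_\alpha\|^2\le\lambda/N,\qquad\Big\|\sum_\alpha M_\alpha^2\Big\|\le4\lambda/N .$$

### 1. Reduction to sums of squares

Define $\hat B_\alpha=\sqrt N\,[\hat a(v_\alpha)+\hat a^\dagger(v_\alpha)]$ and

$$\hat S=\tfrac12\sum_\alpha\hat M_\alpha^2,\qquad\hat S_{\rm B}=\tfrac12\sum_\alpha\hat B_\alpha^2=\hat W_{\rm B}+\tfrac12\operatorname{Tr}K .$$

With $\Lambda=\sum L_\alpha^2$ we have $\hat W=\frac12\sum(\hat M_\alpha+N\ell_\alpha)^2-\frac12\hat\Lambda$. Moreover, $\operatorname{Tr}\Lambda\gamma$ differs from $N\langle\varphi|\Lambda|\varphi\rangle=\operatorname{Tr}K+N\sum\ell_\alpha^2$ by at most $\lambda D/N$. Hence, for every $\Gamma\mapsto\gamma$,

$$\big|\operatorname{Tr}\hat W\Gamma-\mathcal F_{\rm H}(\gamma)-\operatorname{Tr}\hat S\Gamma+\tfrac12\operatorname{Tr}K\big|\le\lambda D/N .$$

Let $a$ be the minimum of $\operatorname{Tr}\hat S\Gamma$ under the constraints in (3), and let $b=\mathcal B_{\boldsymbol w}(\gamma_+)+\frac12\operatorname{Tr}K$. It suffices to show $|a-b|\le C\lambda\kappa(D+r)$.

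### 2. Operator comparison

Following Ref. [13], identify $\mathcal H_N$ with the subspace $\hat N_+\le N$ of the Fock space over $\varphi^\perp$. Let $\Pi$ be the projector onto it. Then

$$\hat M_\alpha=\hat a^\dagger(v_\alpha)\sqrt{(N-\hat N_+)_+}+\sqrt{(N-\hat N_+)_+}\;\hat a(v_\alpha)+\widehat{QM_\alpha Q}.$$

This formula extends $\hat M_\alpha$ and $\hat S$ to the whole Fock space, where they commute with $\Pi$.

Call a family $R_\alpha$ *small* if it changes $\hat N_+$ by at most one and

$$\sum_\alpha\|R_\alpha\psi\|^2\le C\frac\lambda N(n+1)^2\|\psi\|^2\qquad\text{whenever }\hat N_+\psi=n\psi .$$

The family $\hat M_\alpha-\hat B_\alpha$ is small. For the creation and annihilation terms this follows from $0\le\sqrt N-\sqrt{(N-n)_+}\le\sqrt n$. For the last term, Cauchy-Schwarz gives the bound $n^2\|\sum M_\alpha^2\|$. Consequently

$$\hat S_{\rm B}\le\lambda(2\hat N_++1),\qquad\Pi\hat S\Pi\le C\lambda(\hat N_++1). \tag{A1}$$

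These two bounds do not use that the $L_\alpha$ are real.

Localization in $\hat N_+$ is standard [13]. We use the slowly decaying cutoff

$$f(n)=[1+\beta(n-r)_+]^{-1/2},\qquad f\equiv f(\hat N_+),\qquad\chi=\Pi f .$$

Since $|f(n)/f(n\pm1)-1|\le\beta\le N^{-1/2}$, the families $f^{-1}\hat B_\alpha f-\hat B_\alpha$ and $f^{-1}\hat M_\alpha f-\hat M_\alpha$ are small. Thus $\hat B_\alpha f=f(\hat M_\alpha+R_\alpha)$ with $R_\alpha$ small, and likewise with $\hat B_\alpha$ and $\hat M_\alpha$ exchanged.

With $z=\beta(\hat N_++1)$ we have $f^2\le(1+2\kappa)/(1+z)$. In each sector of $\hat N_+$, apply $\|\psi_1+\psi_2\|^2/(1+z)\le\|\psi_1\|^2+\|\psi_2\|^2/z$. This gives

$$\sum_\alpha\|\hat B_\alpha f\psi\|^2\le(1+2\kappa)\sum_\alpha\Big(\|\hat M_\alpha\psi\|^2+\|z^{-1/2}R_\alpha\psi\|^2\Big).$$

By smallness, the last terms sum to at most $C\lambda(N\beta)^{-1}\langle\psi|\hat N_++1|\psi\rangle$. Therefore

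$$f\hat S_{\rm B}f\le(1+2\kappa)\hat S+C\lambda\kappa(\hat N_++1). \tag{A2}$$

The exchanged relation gives in the same way

$$\chi\hat S\chi\le f\hat Sf\le(1+2\kappa)\hat S_{\rm B}+C\lambda\kappa(\hat N_++1). \tag{A3}$$

By (A1), the outer inequality in (A3) extends from finite-particle vectors to all states with finite $\langle\hat N_+\rangle$.

### 3. Restoring the spectral constraint

**Lemma 2.** *Let $\Gamma\prec\boldsymbol w$ be a Fock-space state with 1RDM $\gamma_+$. There is $\sigma\ge0$, supported on $\hat N_+<r$ and with $\operatorname{Tr}\sigma\le\beta D$, such that $\Gamma'=\chi\Gamma\chi+\sigma$ is a state, $\Gamma'\prec\boldsymbol w$, and the 1RDM of $\Gamma'$ is at most $\gamma_+$.*

*Proof.* Put $\tilde\chi=\sqrt{1-\chi^2}$ and $s=\operatorname{Tr}\tilde\chi^2\Gamma$. Since $\tilde\chi^2\le\beta\hat N_+$, we have $s\le\beta D$. If $s=0$, take $\sigma=0$.

Otherwise let $\tau=\sum\tau_i|u_i\rangle\langle u_i|$ be the 1RDM of $\tilde\chi\Gamma\tilde\chi$. That of $\chi\Gamma\chi$ is $\gamma_+-\tau$. Also $\operatorname{Tr}\tau\ge rs$, because $\tilde\chi$ vanishes on $\hat N_+\le r$.

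Let $\mathcal V_i$ be spanned by the states with $0,\dots,r-1$ excitations, all in $u_i$. We claim that some $\sigma_i\ge0$ on $\mathcal V_i$ with trace $s$ satisfies $\chi\Gamma\chi+\sigma_i\prec\boldsymbol w$. If not, separation of compact convex sets gives a Hermitian $\hat H$ on $\mathcal H_N$ with

$$\operatorname{Tr}\hat H(\chi\Gamma\chi+\sigma_i)<\sum_jw_jE_j\quad\text{for all such }\sigma_i .$$

Shift $\hat H$ so that $E_r=0$. Since $0\le\chi\le1$, the populations of $\chi\Gamma\chi$ obey the partial-sum bounds, so (2) gives $\operatorname{Tr}\hat H\chi\Gamma\chi\ge\sum w_jE_j$. Since $\dim\mathcal V_i=r$, the min-max principle provides $\sigma_i$ with $\operatorname{Tr}\hat H\sigma_i\ge0$. This is a contradiction.

Now take $\sigma=\sum_i\tau_i\sigma_i/\operatorname{Tr}\tau$. Convexity gives $\Gamma'\prec\boldsymbol w$, and the 1RDM of $\sigma$ is at most $rs\,\tau/\operatorname{Tr}\tau\le\tau$. ∎

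### 4. Lower bound

Let $\gamma\in\mathcal E$. Then $\operatorname{spec}\gamma_+\in\mathcal P_{\boldsymbol w}$ by Lemma 1. By the definition of $\mathcal P_{\boldsymbol w}$, some state $\prec\boldsymbol w$ supported on $\hat N_+<r$ has 1RDM at most $\gamma_+$. Theorem 1(c) and (A1) therefore give $b\le2\lambda r$.

Apply Lemma 2 to a minimizer for $a$. Theorem 1(c), (A1) and (A2) yield

$$b\le\operatorname{Tr}\hat S_{\rm B}\Gamma'\le(1+2\kappa)a+C\lambda\kappa(D+1).$$

Either $a\ge b$ or $a\le2\lambda r$. In both cases $b\le a+C\lambda\kappa(D+r)$.

### 5. Upper bound

Let $\operatorname{spec}\gamma_+\in\mathcal P_{\boldsymbol w}$, so that again $b\le2\lambda r$. Apply Lemma 2 to a minimizer for $b$. Average the result over complex conjugation and the parity $(-1)^{\hat N_+}$. Both operations commute with $\chi$ and map minimizers to minimizers. By (A1) and (A3) we obtain an $N$-boson state $\Gamma'\prec\boldsymbol w$ with

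$$\operatorname{Tr}\hat S\Gamma'\le b+C\lambda\kappa(D+r).$$

Its 1RDM has the form (5), with a real $\gamma_+'\le\gamma_+$ of trace $D'$. It remains to supply the missing occupation.

For a real unit vector $u\perp\varphi$, start from the ensemble that has $j-1$ bosons in $u$ and the rest in $\varphi$ with probability $w_j$. Let $\bar n<r$ be its mean occupation of $u$. Rotate all particles by

$$U_\pm=\exp\big[\pm i\vartheta\,(|u\rangle\langle\varphi|+|\varphi\rangle\langle u|)\big]$$

and average over the sign. Choose $\vartheta$ such that $\bar n\cos^2\vartheta+(N-\bar n)\sin^2\vartheta=T$, which implies $N\sin^2\vartheta\le2T$. The resulting state $\rho_u\prec\boldsymbol w$ has 1RDM $(N-T)|\varphi\rangle\langle\varphi|+T|u\rangle\langle u|$.

Because $M_\alpha$, $u$ and $\varphi$ are real,

$$U_\pm^\dagger M_\alpha U_\pm=M'_\alpha+\sin^2\vartheta\,\langle u|M_\alpha|u\rangle ,$$

where $M'_\alpha$ is built from $U_\pm^\dagger L_\alpha U_\pm$ as $M_\alpha$ is from $L_\alpha$. Applying (A1) to the $M'_\alpha$ gives

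$$\operatorname{Tr}\hat S\rho_u\le C\lambda r+C\lambda N\sin^4\vartheta\le C\lambda r .$$

Set $t=(D-D')/(T-D')\le\beta D$. The real matrix $\gamma_+-(1-t)\gamma'_+$ is nonnegative and has trace $tT$. Write it as $tT\sum c_i|u_i\rangle\langle u_i|$ with probabilities $c_i$ and real $u_i$. Then

$$(1-t)\Gamma'+t\sum_ic_i\rho_{u_i}\prec\boldsymbol w$$

has 1RDM exactly $\gamma$. Hence $\gamma\in\mathcal E$ and $a\le b+C\lambda\kappa(D+r)$. ∎

## Appendix B: Proof of Theorem 3

Write $F=\bar{\mathcal F}_{\boldsymbol w}$ and $\epsilon=s^2$. Until it is shown to be attained, $G$ denotes the supremum under the constraints (14).

### 1. Upper bound

Let $\mathcal T=\{\xi:\langle h,\xi\rangle\ge0\text{ for all }h\in\mathcal N\}$. This is the closed cone generated by $\mathcal E-\gamma_0$. Its relative interior consists of the vectors $c(\gamma-\gamma_0)$ with $c>0$ and $\gamma$ interior to $\mathcal E$ [15, Sec. 6], and it contains $\delta$.

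Let $(\Gamma,A)$ be feasible and put $\xi=\frac12\pi([A,[A,\Gamma]])$. By (14), $\delta-\xi\in\mathcal T$. For $0<\theta<1$ the vector $\delta-\theta^2\xi$ is therefore interior to $\mathcal T$, and we write it as $c(\gamma_*-\gamma_0)$ with $\gamma_*$ interior to $\mathcal E$.

The state $\Gamma(s)=e^{s\theta A}\Gamma e^{-s\theta A}$ has $\pi(\Gamma(s))=\gamma_0+s^2\theta^2\xi+O(s^3)$. Define $\gamma_s$ by

$$(1-cs^2)\,\pi(\Gamma(s))+cs^2\gamma_s=\gamma_0+s^2\delta .$$

Then $\gamma_s$ lies in the affine hull of $\mathcal E$ and tends to $\gamma_*$, so $\gamma_s\in\mathcal E$ for small $s$. Mixing $\Gamma(s)$ with a state that realizes $\gamma_s$ gives

$$F(\gamma_0+s^2\delta)\le F(\gamma_0)+s\theta\operatorname{Tr}\hat W[A,\Gamma]+O(s^2). \tag{B1}$$

Thus $\limsup_{s\to0}[F(\gamma_0+s^2\delta)-F(\gamma_0)]/s\le-G$.

### 2. The face containing $\gamma_0$

There is $h\in\mathcal N$ such that $\gamma_0$ is relatively interior to the face $\mathcal E_0$ on which $\langle h,\cdot\rangle$ is minimal. For a polytope this is standard.

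For the full 1RDM, write $\gamma_0=\operatorname{diag}x_0$. Let the diagonal matrix $h$ expose the face $\Sigma_0$ of $\Sigma$ that has $x_0$ in its relative interior. Elements of $\mathcal E_0$ commute with $h$. Their diagonals lie in $\Sigma_0$, also after any basis change commuting with $h$.

Given $\gamma\in\mathcal E_0$, diagonalize $\gamma_0-t(\gamma-\gamma_0)$ by such a basis change. Its diagonal lies in the affine hull of $\Sigma_0$. With a suitable ordering inside each eigenspace of $h$, it tends to $x_0$ as $t\to0$, so it lies in $\Sigma_0$ for small $t$. Every segment of $\mathcal E_0$ ending at $\gamma_0$ can thus be prolonged, which proves the claim.

Let $\mathcal K_0$ be the set of $\Gamma\prec\boldsymbol w$ with $\pi(\Gamma)\in\mathcal E_0$. Every $h'\in\mathcal N$ is constant on $\mathcal E_0$, since it is minimal at a relatively interior point. Hence every state in $\mathcal K_0$ minimizes (1) for $\hat h'$ and commutes with $\hat h'$.

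### 3. Lower bound

Let $\Gamma_s$ be a minimizer at $\gamma_0+s^2\delta$. For $h'\in\mathcal N$ and anti-Hermitian $B$, expand the inequality $\operatorname{Tr}\hat h'e^{-sB}\Gamma_se^{sB}\ge\langle h',\gamma_0\rangle$:

$$s^2\langle h',\delta\rangle-s\operatorname{Tr}\hat h'[B,\Gamma_s]+\tfrac{s^2}2\operatorname{Tr}\hat h'[B,[B,\Gamma_s]]+O(s^3)\ge0. \tag{B2}$$

Taking $h'=h$ and letting $\pm B$ run through a basis shows $[\hat h,\Gamma_s]=O(s)$. Split $\Gamma_s=\Gamma_s^{\rm d}+sY_s$ into its block-diagonal and off-diagonal parts with respect to $\hat h$. Then $Y_s$ is bounded.

We have $\Gamma_s^{\rm d}\prec\boldsymbol w$. In a joint eigenbasis with $\hat h$, this state is therefore a mixture of diagonal matrices whose entries are permutations of $\boldsymbol w$. Those outside $\mathcal K_0$ exceed the minimal expectation of $\hat h$ by a fixed gap, so their total weight is $O(s^2)$. Thus

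$$\Gamma_s=\Gamma_s^0+sY_s+O(s^2),\qquad\Gamma_s^0\in\mathcal K_0. \tag{B3}$$

For any admissible $u$, the off-diagonal part $\hat u^{\rm o}$ of $\hat u$ is again admissible, and $\langle u^{\rm o},\gamma_0\rangle=0$. Hence $s\operatorname{Tr}\hat uY_s=s^2\langle u^{\rm o},\delta\rangle$. It follows that $\pi(Y_s)=O(s)$ and $\pi(\Gamma_s^0)=\gamma_0+O(s^2)$.

A convex function is Lipschitz near relatively interior points of its domain [15, Thm. 10.4]. Applying this to $F$ on $\mathcal E_0$ and using (B3), we find

$$F(\gamma_0+s^2\delta)\ge F(\gamma_0)+s\operatorname{Tr}\hat WY_s-O(s^2). \tag{B4}$$

Choose a sequence $s\to0$ that realizes the lower limit of the difference quotient and along which $\Gamma_s\to\Gamma$ and $Y_s\to Y$. Then $\pi(Y)=0$, and $\Gamma\in\mathcal M$ by (B1). Insert (B3) into (B2), use $[\hat h',\Gamma_s^0]=0$, and divide by $s^2$. In the limit,

$$\langle h',\delta\rangle-\operatorname{Tr}\hat h'[B,Y]+\tfrac12\operatorname{Tr}\hat h'[B,[B,\Gamma]]\ge0. \tag{B5}$$

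Take $h'=h$. If $B$ commutes with $\Gamma$, rescaling $B$ shows $\operatorname{Tr}B[Y,\hat h]=0$. In a joint eigenbasis of $\hat h$ and $\Gamma$, this means $(e_j-e_i)Y_{ij}=0$ whenever $q_i=q_j$. By construction $Y_{ij}=0$ whenever $e_i=e_j$. So $Y_{ij}$ can be nonzero only if both $e_i\ne e_j$ and $q_i\ne q_j$.

Define $A_{ij}=Y_{ij}/(q_j-q_i)$ for such pairs and $A_{ij}=0$ otherwise. Then $A$ is anti-Hermitian and $Y=[A,\Gamma]$. Setting $B=A$ in (B5) gives the inequalities in (14), so $(\Gamma,A)$ is feasible. By (B4), the lower limit is at least $\operatorname{Tr}\hat W[A,\Gamma]\ge-G$. Together with (B1), this proves (13) and shows that $G$ is finite and attained.

By convexity, the one-sided derivatives at $\epsilon$ lie between the slopes of the chords to $(1-t)\epsilon$ and $(1+t)\epsilon$. Letting first $\epsilon\to0$ and then $t\to0$ gives their asymptotics.

### 4. The criterion and Eq. (15)

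If $\pi([A,\Gamma])=0$, all sufficiently small real multiples of $A$ satisfy (14), because $\delta$ is interior to $\mathcal T$ and $\xi$ lies in its span. Thus $G=0$ exactly when, for each $\Gamma\in\mathcal M$, the linear form $A\mapsto\operatorname{Tr}\hat W[A,\Gamma]$ vanishes on the kernel of $A\mapsto\pi([A,\Gamma])$. By linear algebra this means that, for some $u$, $\operatorname{Tr}(\hat W+\hat u)[A,\Gamma]=0$ for all $A$. Equivalently, $[\hat W+\hat u,\Gamma]=0$.

If $h$ generates $\mathcal N$, only one inequality remains in (14). By Step 3 we may restrict $A$ to entries with $e_i\ne e_j$ and $q_i\ne q_j$. On that space,

$$\tfrac12\operatorname{Tr}\hat h[A,[A,\Gamma]]=\sum_{e_i<e_j}(e_j-e_i)(q_i-q_j)|A_{ij}|^2,$$

$$-\operatorname{Tr}\hat W[A,\Gamma]=2\sum_{e_i<e_j}(q_i-q_j)\operatorname{Re}\big(\langle j|\hat W|i\rangle A_{ij}\big).$$

The first form is positive definite, since $e_i<e_j$ implies $q_i\ge q_j$ for a minimizer of (1). The norm of a linear form on a subspace is the least norm of its extensions. For the subspace $\pi([A,\Gamma])=0$, these extensions arise by replacing $\hat W$ with $\hat W+\hat u$. Cauchy-Schwarz now gives (15). ∎

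## References

[1] J. Liebert and C. Schilling, *Deriving density-matrix functionals for excited states*, arXiv:2210.00964.

[2] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[3] C. L. Benavides-Riveros, J. Wolff, M. A. L. Marques and C. Schilling, Phys. Rev. Lett. **124**, 180603 (2020); J. Liebert and C. Schilling, Phys. Rev. Research **3**, 013282 (2021).

[4] E. K. U. Gross, L. N. Oliveira and W. Kohn, Phys. Rev. A **37**, 2805 (1988).

[5] C. Schilling and S. Pittalis, Phys. Rev. Lett. **127**, 023001 (2021); J. Liebert, F. Castillo, J.-P. Labbé and C. Schilling, arXiv:2106.03918.

[6] J. Liebert and C. Schilling, *An exact one-particle theory of bosonic excitations*, arXiv:2204.12715.

[7] C. Schilling and R. Schilling, Phys. Rev. Lett. **122**, 013001 (2019); T. Maciążek, New J. Phys. **23**, 113006 (2021).

[8] C.-C. Wang, *Geometry of Generalized Density Functional Theories*, arXiv:2511.14822.

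[9] C.-C. Wang and C. Schilling, *A Geometric Approach to Strongly Correlated Bosons*, arXiv:2601.01652.

[10] J. Williamson, Am. J. Math. **58**, 141 (1936); R. Simon, N. Mukunda and B. Dutta, Phys. Rev. A **49**, 1567 (1994).

[11] M. J. Bastiaans, J. Opt. Soc. Am. A **1**, 711 (1984).

[12] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); P. Grech and R. Seiringer, Commun. Math. Phys. **322**, 559 (2013).

[13] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[14] J. F. Bonnans and A. Shapiro, *Perturbation Analysis of Optimization Problems* (Springer, 2000).

[15] R. T. Rockafellar, *Convex Analysis* (Princeton University Press, 1970).
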